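\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\br}{\textnormal{\textsf{br}}}
\newcommand{\df}{\textnormal{\textsf{def}}}
\newcommand{\mindef}{\textnormal{\textsf{mindef}}}
\newcommand{\pat}{\textnormal{\textsf{pat}}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Minimal and nearly prolific permutations]{Minimal and nearly prolific permutations:\\ the largest downsets in the pattern poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is $k$-prolific if no two ways of deleting $k$ entries leave the same pattern. Bevan, Homberger and Tenner proved that the least size of such a permutation is $\lceil k^2/2+2k+1\rceil$. We find all $k$-prolific permutations of this size: there are two when $k$ is odd, as they conjectured, and $2(k/2)!$ when $k$ is even. We also estimate how close to $k$-prolific a permutation of smaller size can be. As a consequence, the largest number of distinct patterns in a permutation of size $n$ is $2^n-(2-\theta+o(1))\,n\,2^{n-\ell}$, where $\ell$ and $\theta$ are the integer and fractional parts of $\sqrt{2n}$. This closes a gap of a factor of $n$ in Miller's bounds on the second term in Wilf's problem.
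\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. We regard $\sigma\in S_n$ as the set of its \emph{points} $(x,\sigma(x))$, and call $x$ the \emph{position} and $\sigma(x)$ the \emph{value} of such a point. Any $m$ points of $\sigma$ form a \emph{pattern}, namely the permutation $\pi\in S_m$ whose entries are in the same relative order, and we then write $\pi\preceq\sigma$. Our subject is how large the downset of $\sigma$ in this order can be, both rank by rank and in total.

\begin{defn}
For $n>k\ge1$, the \emph{$k$-deficiency} of $\sigma\in S_n$ is
$$
\df_k(\sigma)\;=\;\binom nk-\big|\{\pi\in S_{n-k}:\pi\preceq\sigma\}\big|.
$$
We call $\sigma$ \emph{$k$-prolific} if $\df_k(\sigma)=0$, and write $\mindef(n,k)$ for the least $k$-deficiency in $S_n$.
\end{defn}

Coleman~\cite{Coleman} noticed that a permutation has many patterns when its points are well separated. The relevant measure of separation is the following.

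\begin{defn}
The \emph{distance} $D(p,q)$ between two points is their $L_1$ distance. The \emph{breadth} $\br(\sigma)$ is the least distance between distinct points of~$\sigma$.
\end{defn}

Building on work of Miller~\cite{Miller} and Hegarty~\cite{Hegarty}, Bevan, Homberger and Tenner determined when the deficiency vanishes.

\begin{thm}[\cite{BHT}]\label{thm:BHT}
Let $k\ge1$ and $N=\lceil (k+2)^2/2\rceil$. A permutation $\sigma$ is $k$-prolific exactly when $\br(\sigma)\ge k+2$, and $S_n$ contains a $k$-prolific permutation exactly when $n\ge N-1$. For odd $k$, the permutation $x\mapsto(k+2)x \bmod N$ of $[N-1]$ is $k$-prolific.
\end{thm}

Call a $k$-prolific permutation of size $N-1$ \emph{minimal}. In~\cite[Section~5]{BHT} it is conjectured that for odd $k$ the example above is the only minimal one up to symmetry, and the classification for general $k$ is posed as a question. Our first result settles both, by listing the permutations (Theorem~\ref{thm:classification}):
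\begin{center}
There are exactly $2$ minimal $k$-prolific permutations if $k$ is odd,\\ and exactly $2(k/2)!$ if $k$ is even.
\end{center}

Theorem~\ref{thm:BHT} concerns only the top $\sqrt{2n}$ or so ranks of a downset. Hegarty~\cite[Section~3]{Hegarty} asked what happens further down. Our second result addresses all ranks down to $n^{4/5}$. Write
\begin{equation}\label{eq:notation}
\sqrt{2n}=\ell+\theta\quad(\ell\in\ZZ,\ 0\le\theta<1),\qquad c_j=\binom{n-j}{n-k-1}.
\end{equation}
Theorem~\ref{thm:BHT} gives $\mindef(n,k)=0$ for $k\le\ell-2$. We prove (Theorem~\ref{thm:mindef}) that for $\ell-1\le k\le n-n^{4/5}$,
$$
\mindef(n,k)\;=\;2n\big((1-\theta)c_\ell+\theta c_{\ell+1}\big)+O\big(n^{11/12}c_{\ell-1}\big),
$$
and that $c_{\ell-1}$ can be replaced by $c_\ell$ unless $\theta<n^{-1/12}$. The error is of smaller order than the main term whenever $k/n$ is bounded away from $0$. The same is true throughout the range of $k$ if $n^{-1/13}\le\theta\le1-n^{-1/13}$, which holds for almost all $n$.

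In 2003, Wilf asked for the largest number, $\pat(n)$, of distinct patterns of all sizes in a permutation of size $n$. After Coleman's work, Albert, Coleman, Flynn and Leader~\cite{ACFL} showed that $\pat(n)\sim2^n$, and Miller~\cite{Miller} proved that
$$
2^n-O\big(n^22^{n-\sqrt{2n}}\big)\;\le\;\pat(n)\;\le\;2^n-\Theta\big(n2^{n-\sqrt{2n}}\big).
$$
These appear to be the best bounds to date; see~\cite{BBGV} for a recent account. Since one permutation attains our estimate for every $k$ at once, we obtain the second term together with its constant (Corollary~\ref{cor:wilf}):
$$
\pat(n)\;=\;2^n-\big(2-\theta+O(n^{-1/12})\big)\,n\,2^{n-\ell}.
$$

Section~\ref{sec:classify} contains the classification. Section~\ref{sec:lower} bounds the deficiency from below, and Section~\ref{sec:upper} gives a matching construction; these two sections do not depend on Section~\ref{sec:classify} or on Theorem~\ref{thm:BHT}. We end with the cases that remain open.

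\section{Classifying the minimal $k$-prolific permutations}\label{sec:classify}

Throughout this section, let
$$
d=k+2,\qquad h=d/2,\qquad r=\lfloor h\rfloor,\qquad N=\lceil d^2/2\rceil,
$$
and fix $\sigma\in S_{N-1}$ with $\br(\sigma)\ge d$. The eight symmetries of the square $[0,N]^2$ preserve this hypothesis.

As in~\cite{BHT}, we turn $\sigma$ into a packing. For odd $d$ we use the Lee spheres of Golomb and Welch~\cite{GW} in place of diamonds. Our plan is to show that the packing has no holes away from its boundary, and then that this makes it rigid.

\begin{defn}
If $d$ is even, the \emph{tile} of a point $p$ is the closed $L_1$ ball of radius $h$ about $p$. If $d$ is odd, it is the union of the closed unit squares centred at the integer points within distance $r$ of $p$. A subset of the plane is \emph{covered} if it lies in the union of the tiles of the points of~$\sigma$.
\end{defn}

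Each tile has area $N$ and width $d$, and the tiles have disjoint interiors. Let $c$ be an integer or, if $d$ is even, possibly a half-integer. If $|x-c|<h$, then the vertical line at $c$ meets the tile of $(x,y)$ in the segment between the heights $y\pm(h-|x-c|)$, which we call a \emph{section}. Summing arithmetic progressions gives
\begin{equation}\label{eq:sections}
\sum_{x\in\ZZ,\ |x-c|<h}\big(d-2|x-c|\big)\;=\;N.
\end{equation}

\begin{defn}
For $1\le j<h$, a point $(x,j)$ of $\sigma$ has the \emph{lower footprint} $[x-h+j,\,x+h-j]$, and a point $(x,N-j)$ has this interval as its \emph{upper footprint}.
\end{defn}

Thus footprints record where the tiles cross the lines $y=0$ and $y=N$. The next proof is a geometric relative of Hegarty's count over a window of consecutive entries~\cite{Hegarty}.

\begin{lem}\label{lem:footprints}
The lower and upper footprints together have disjoint interiors, and their union is $[h,N-h]$.
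\end{lem}

\begin{proof}
Divide $[h,N-h]$ into unit intervals, and let $c$ be the midpoint of one of them. Every $x$ in~\eqref{eq:sections} lies in $[N-1]$, so the sections on the line at $c$ have total length $N$. Each has odd length and is centred at an integer height. Hence their interiors contain $N$ distinct integer heights, one of which is outside $[N-1]$. The section containing that height also contains $0$ or $N$ in its interior, so $c$ lies in a footprint. The footprints have their ends in $h+\ZZ$, so they cover $[h,N-h]$. But their total length is $2\sum_{1\le j<h}(d-2j)=N-d$.
\end{proof}

The lower footprint of $(x,y)$ starts at $x+y-h$, so $x+y\ge d$ if $y<h$. By symmetry the same holds if $x<h$, and it is trivial otherwise. Therefore
\begin{equation}\label{eq:corner}
\text{each point of $\sigma$ is at distance at least $d$ from each corner of $[0,N]^2$.}
\end{equation}

\begin{lem}\label{lem:lines}
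The line $x=r$ is covered between the heights $h-r$ and $N-(h-r)$. Moreover, $\sigma$ has a point with $x+y=d$ and $x\ge r$.
\end{lem}

\begin{proof}
By~\eqref{eq:sections}, the sections on this line have total length $N$ if $d$ is even. If $d$ is odd, the term for $x=0$ is absent and the total is $N-1$. In both cases it is $N-2(h-r)$. By~\eqref{eq:corner}, the section belonging to $(x,y)$ has its lower end at
$$
y-h+|x-r|\;\ge\;x+y-h-r\;\ge\;h-r,
$$
and likewise its upper end is at most $N-(h-r)$. So the sections fill this range. For the lowest of them, both inequalities above are equalities.
\end{proof}

We can now show that there are no holes. The calculation of the area in the margins follows the proof of the lower bound in~\cite{BHT}.

\begin{prop}\label{prop:box}
The box $Q=[h,N-h]^2$ is covered. If $d$ is odd, then $(r+1,r)$ or $(r,r+1)$ is a point of $\sigma$. If $d$ is even, then $(h,h)$ or $(h,N-h)$ is a point of $\sigma$.
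\end{prop}

\begin{proof}
We first show that the tiles cover an area of at least $(d^2-N)/4$ in the quadrant $x,y\le h$. By Lemma~\ref{lem:lines} and its transpose, the line $x+y=d$ contains a point of $\sigma$ with $x\ge r$ and a point, possibly the same one, with $y\ge r$.

Suppose that $d$ is odd. A point on $x+y=d$ has $y<h$ or $x<h$, so it gives a footprint of $\sigma$ or of $\sigma^{-1}$ containing an end of $[h,N-h]$. The other three corners behave in the same way. By Lemma~\ref{lem:footprints} only four such incidences occur, so there is just one at each corner. Hence $x+y=d$ contains only one point of $\sigma$, which is $(r+1,r)$ or $(r,r+1)$. Its tile contains the unit squares centred at the integer points with $x,y\le r$ and $x+y\ge r+1$. There are $r(r+1)/2=(d^2-N)/4$ of these.

Suppose that $d$ is even. We claim that the triangle with vertices $(h,0)$, $(0,h)$ and $(h,h)$, whose area is $(d^2-N)/4$, is covered. This is clear if $(h,h)$ is a point of $\sigma$. Otherwise $\sigma$ has points $(d-j,j)$ and $(j',d-j')$ with $1\le j,j'<h$. In the coordinates $u=x+y$ and $v=x-y$, tiles are axis-parallel squares of side $d$. These two tiles both have $u$-range $[h,3h]$, and their $v$-ranges are $[h-2j,3h-2j]$ and $[2j'-3h,2j'-h]$. If $j+j'<h$, they are separated by the open rectangle
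$$
h<u<3h,\qquad 2j'-h<v<h-2j,
$$
which is too narrow for any tile to enter. This rectangle meets one of the segments from $(h,h)$ to $(h,0)$ or to $(0,h)$, contrary to Lemma~\ref{lem:lines}. So $j+j'=h$, and the two tiles cover the triangle. Note that in this case a lower footprint starts at $h$. Similarly, if $(h,N-h)$ is not a point of $\sigma$, then an upper footprint starts at $h$. Lemma~\ref{lem:footprints} forbids both from happening.

Finally, the tiles at positions $i$ and $d-i$ have total area $N$ to the left of $x=h$, so the covered area to the left of this line is $(d-1)N/2$. The same holds beyond each side of $Q$. By inclusion and exclusion, the covered area in $Q$ is at least
$$
(N-1)N-2(d-1)N+(d^2-N)\;=\;(N-d)^2,
$$
which is the area of $Q$.
\end{proof}

Rigidity comes from looking at the tips of the tiles.

\begin{lem}\label{lem:tip}
Let $p=(x,y)$ be a point of $\sigma$, and let $c$ be $x+r$ or $x-r$. If the vertical line at $c$ is covered immediately above and immediately below the tile of $p$, then $\sigma(c)=y\pm(d-r)$.
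\end{lem}

\begin{proof}
Suppose that $c=x+r$. The tile of $p$ meets the line between the heights $y\pm(h-r)$. Let $q$ be the point whose tile covers the line immediately above, and let $a<h$ be its distance from the line. The values of $p$ and $q$ differ by at most $d-r-a$, and their positions by at most $r+a$. Since $D(p,q)\ge d$, we have $q=(c+a,\,y+d-r-a)$. In the same way, there is a point $q'=(c+a',\,y-d+r+a')$ with $0\le a'<h$. Now
$$
d\;\le\;D(q,q')\;=\;2(d-r)-2\min(a,a')\;\le\;d+1-2\min(a,a'),
$$
so $a=0$ or $a'=0$.
\end{proof}

We treat the two parities in turn.

\begin{prop}\label{prop:even}
Suppose that $d$ is even and $\sigma(h)=h$. Then there is a permutation $\tau$ of $\ZZ/h\ZZ$, fixing $0$, such that $\sigma(x)\equiv x+d\,\tau(x)\pmod N$ for all~$x$.
\end{prop}

\begin{proof}
Here $N=dh$. The line $x=h$ is covered between the heights $0$ and $N$, so Lemma~\ref{lem:tip}, applied to the point at position $2h$, gives $h=\sigma(2h)\pm h$. Thus $\sigma(2h)=2h$. Suppose that $2\le j\le 2h-2$, and that $\sigma$ fixes $(j-1)h$ and $jh$. Since $Q$ is covered, Lemma~\ref{lem:tip} gives $\sigma((j+1)h)=jh\pm h$, and the smaller value is already taken. By induction, $\sigma$ fixes every multiple of $h$.

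Consider a line $x+y=u$, with $u\notin\ZZ$, that crosses $Q$, and parametrize it by $y-x$. Each tile meeting it does so in an interval of length $d$, centred at the value of $y-x$ at the centre of the tile. These intervals cover the part of the line in $Q$ without overlapping. By the previous paragraph one of them is centred at $0$, so all those entering $Q$ are centred at multiples of $d$. By~\eqref{eq:corner}, every tile meets the interior of $Q$. Hence $\sigma(x)=x+d\,g(x)$ for some integer-valued function $g$.

Suppose that $x<x'<x+h$ and $g(x)\equiv g(x')\pmod h$. Then $\sigma(x')-\sigma(x)$ is $x'-x$ or $x'-x-N$. In the first case, the two points are at distance less than $d$. In the second, $j=N-\sigma(x)$ and $j'=\sigma(x')$ satisfy $j+j'=x'-x<h$. The two points then have footprints centred at $x$ and $x'$, with half-lengths summing to $2h-j-j'>x'-x$, contrary to Lemma~\ref{lem:footprints}.

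So $g$ takes every residue modulo $h$ once on any $h$ consecutive positions. It follows that $g \bmod h$ has period $h$ and induces a permutation $\tau$ of $\ZZ/h\ZZ$. Since $g(h)=0$, this permutation fixes $0$.
\end{proof}

\begin{prop}\label{prop:odd}
Suppose that $d$ is odd and $\sigma(r+1)=r$. Then $\sigma(x)\equiv dx\pmod N$ for all $x$.
\end{prop}

\begin{proof}
The vectors $f_1=(r+1,r)$ and $f_2=(-r,r+1)$ generate the lattice $\Gamma=\{(x,y)\in\ZZ^2:y\equiv dx \pmod N\}$, which divides the plane into tilted squares. Call one of these squares \emph{inner} if its centre is in $Q$. By Lemma~\ref{lem:lines} and Proposition~\ref{prop:box}, each integer point of $[r,N-r]^2$ is covered, and so is within distance $r$ of a point of $\sigma$.

We claim that if two adjacent vertices of an inner square are points of $\sigma$, then all four are. After a rotation and a translation, the two vertices are $0$ and $f_1$, and the centre is $(\frac12,r+\frac12)$. Thus $(0,r+1)$ and $(1,r+1)$ are covered. A point within distance $r$ of $(0,r+1)$ and at distance at least $d$ from $0$ has the form $(c,d-|c|)$ with $|c|\le r$. If $c>0$, it is too close to $f_1$. So $\sigma$ has a point $(-a,d-a)$ with $0\le a\le r$. Similarly, the point whose tile covers $(1,r+1)$ is at distance at least $d$ from $f_1$, so it is $(1-a',d-a')$ with $0\le a'\le r$. These two points are distinct, and their distance is $|1+a-a'|+|a-a'|$. This is at least $d$ only if $a=r$ and $a'=0$. So they are $f_2$ and $f_1+f_2$, as claimed.

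Next, the inner squares are connected through shared sides. Their centres are the points $(N/2,N/2)+z$ with $z=if_1+jf_2\in\Gamma$ and $\|z\|_\infty\le r^2$. If $z\ne0$, rotate so that its first coordinate is positive and its second is nonnegative. Then $i=(z\cdot f_1)/N\ge1$ and $\|z-f_1\|_\infty\le r^2$, so we can step to an adjacent inner square and reduce $|i|+|j|$.

Now $f_1$ is a point of $\sigma$, and $(r,2r)$ and $(r+2,2r)$ are covered. By the transpose of Lemma~\ref{lem:tip}, the point with value $2r$ has position $(r+1)\pm(r+1)$, so it is $2f_1$. The square with side from $f_1$ to $2f_1$ and centre $(r+\frac32,2r+\frac12)$ is inner. Therefore every vertex of every inner square is a point of $\sigma$.

It remains to see that each $(x,y)\in\Gamma\cap[N-1]^2$ is such a vertex. By rotating about $(N/2,N/2)$, we may assume that $x,y>N/2$. Of the squares at this vertex, the one centred at $(x-\frac12,y-r-\frac12)$ is inner if $x\le N-r$, and the one centred at $(x-r-\frac12,y+\frac12)$ is inner if $y<N-r$. If neither inequality holds, then $(N-x,N-y)$ is a point of $\Gamma$ in $[r-1]\times[r]$. There is no such point, since $r<dx'<N$ for $x'\in[r-1]$. As $d$ is coprime to $N$, we have found all $N-1$ points of $\sigma$.
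\end{proof}

This brings us to the classification.

\begin{thm}\label{thm:classification}
Let $k\ge1$, $d=k+2$ and $N=\lceil d^2/2\rceil$.
\begin{enumerate}
\item If $k$ is odd, the minimal $k$-prolific permutations are the two maps $x\mapsto\pm dx \bmod N$.
\item If $k$ is even, they are the $2(k/2)!$ maps
$$
x\;\mapsto\;\pm\big(x+d\,\tau(x)\big)\bmod N,
$$
where $\tau$ ranges over the permutations of $\ZZ/(d/2)\ZZ$ that fix $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be odd. By Propositions~\ref{prop:box} and~\ref{prop:odd}, a minimal $k$-prolific permutation is $x\mapsto dx$ or its inverse. The inverse is $x\mapsto-dx$, since $d^2\equiv-1\pmod N$. These two are distinct, and are $k$-prolific by Theorem~\ref{thm:BHT}.

Let $k$ be even. By Propositions~\ref{prop:box} and~\ref{prop:even}, applied to $\sigma$ or to $N-\sigma$, every minimal $k$-prolific permutation is in the list. Conversely, $x\mapsto x+d\,\tau(x)$ fixes $0$ and translates each residue class modulo $h$ within itself, so it permutes the nonzero residues modulo $N$. Take two of its points. If they have different values of $y-x$, these differ by a multiple of $d$, so the distance is at least $d$. Otherwise their positions are congruent modulo $h$, and the distance is at least $2h=d$. Thus every map in the list is $k$-prolific. The value at $1$, taken modulo $d$, determines the sign, and then $\tau$ is determined too. So there are $2(h-1)!=2(k/2)!$ of them.
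\end{proof}

For example, there are twelve $6$-prolific permutations of size $31$, two of which are pictured in~\cite{BHT}.

\section{Bounding the deficiency from below}\label{sec:lower}

In this section and the next, $n$ is large, $L=\sqrt{2n}$, the notation~\eqref{eq:notation} is in force, and
$$
\ell-1\;\le\;k\;\le\;n-n^{4/5}.
$$
All implied constants are absolute. We work with the $m=n-k$ points that are kept, and call a set of $m$ points of $\sigma$ an \emph{$m$-set}. Put $\rho=1-\frac12n^{-1/5}$.

\begin{obs}\label{obs:c}
The sequence $c_j=\binom{n-j}{m-1}$ is convex, $c_\ell>0$, and $c_{j+1}\le\rho\,c_j$. The number of $m$-sets that miss $s$ given points is $\binom{n-s}m\le n^{1/5}c_{s+1}$.
\end{obs}

The simplest way for a pattern to be repeated is for a single point to move. This mechanism underlies the bounds in~\cite{BHT,Hegarty,Miller}.

\begin{defn}
The \emph{span} of two points $p$ and $q$ consists of the points lying strictly between them in position or in value. An $m$-set $S$ \emph{slides from $p$ to $q$} if it contains $p$ and misses both $q$ and the span.
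\end{defn}

\begin{obs}\label{obs:slide}
If $S$ slides from $p$ to $q$, then replacing $p$ by $q$ does not change its pattern. If no point lies between $p$ and $q$ in both position and value, then their span has $D(p,q)-2$ points, and exactly $c_{D(p,q)}$ of the $m$-sets slide from $p$ to $q$. This is so whenever $D(p,q)<2\br(\sigma)$.
\end{obs}

Order the points by $x+y$, breaking ties by $x$, and call a slide \emph{forward} if $q$ is later than $p$. Forward slides cannot continue indefinitely, so every pattern has an occurrence with no forward slide. Hence
\begin{equation}\label{eq:forward}
\df_k(\sigma)\;\ge\;\big|\{\text{$m$-sets with a forward slide}\}\big|.
\end{equation}
We show that few sets have two short forward slides, and then that there are many close pairs of points.

\begin{lem}\label{lem:two slides}
Suppose that $\br(\sigma)>0.99L$, and take two distinct pairs of points, each at distance less than $1.01L$. Then at most $c_\ell/n^4$ of the $m$-sets slide forward along both pairs.
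\end{lem}

\begin{proof}
Let $I\times J$ and $I'\times J'$ be the closed rectangles that have the two pairs as diagonals, and write $|\cdot|$ for length. Suppose that some $S$ slides forward along both. We claim that
$$
|I\cup I'|+|J\cup J'|\;\ge\;1.1L.
$$
If not, then $|I\setminus I'|+|J\setminus J'|$ and $|I'\setminus I|+|J'\setminus J|$ are both less than $0.11L$. Transposing if necessary, assume that $|I|\ge|J|$. Then $I\cap I'$ has positive length and $|J|<0.505L$.

If $J$ meets $J'$, then corresponding corners of the two rectangles are less than $0.22L$ apart. So the left points of the two pairs are less than $0.22L+|J|<0.99L$ apart, and therefore coincide. So do the right points, and the pairs are not distinct. If $J$ does not meet $J'$, then $|J|,|J'|<0.11L$, so both forward slides go from left to right. Both left points are then in $S$, so neither lies in the span of the other pair. As $I$ and $I'$ overlap, the left points coincide, and $J$ does meet $J'$. This proves the claim.

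The breadth allows only $O(1)$ points in $(I\cup I')\times(J\cup J')$. So at least $1.1L-O(1)$ points have position in $I\cup I'$ or value in $J\cup J'$, and $S$ misses all of them except the starting points of the slides. By Observation~\ref{obs:c}, there are at most $n^{1/5}\rho^{0.09L}c_\ell\le c_\ell/n^4$ such sets.
\end{proof}

The next lemma is the area argument of~\cite{BHT,Miller}, applied to diamonds that are slightly too large to be packed.

\begin{lem}\label{lem:area}
If $\sigma\in S_n$ and $L\le w\le L+2n^{1/5}$, then
$$
\sum_{\{p,q\}:\,D(p,q)<w}\big(w-D(p,q)\big)\;\ge\;2n(w-L)\big(1-O(n^{-3/10})\big)-O(\sqrt n).
$$
\end{lem}

\begin{proof}
Centre an $L_1$ ball of radius $w/2$, and hence of area $w^2/2$, at each point. Two balls whose centres are at distance $D<w$ overlap in area at most $w(w-D)/2$, as one sees in the coordinates $x\pm y$.

Let $W=\lceil w\rceil$, and consider the box $[\frac{W+1}2,\,n+1-\frac{W+1}2]^2$, which has side $n-W$. Pairing position $i$ with position $W+1-i$ shows that the parts of the balls to the left of the box have areas summing to $Ww^2/4$. The other sides are alike. So the parts inside the box have areas summing to at least $nw^2/2-Ww^2$. This sum is at most the area of the box plus the sum of the pairwise overlaps. If $\Sigma$ is the sum in the statement, then
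$$
\frac w2\,\Sigma\;\ge\;\frac{nw^2}2-Ww^2-(n-W)^2\;=\;(n-2W)\,\frac{w^2-L^2}2-W^2 .
$$
Dividing by $w/2$ gives the result.
\end{proof}

\begin{thm}\label{thm:lower}
Every $\sigma\in S_n$ satisfies
$$
\df_k(\sigma)\;\ge\;2n\big((1-\theta)c_\ell+\theta c_{\ell+1}\big)-O\big(n^{7/10}c_\ell\big).
$$
\end{thm}

\begin{proof}
If $\br(\sigma)\le0.99L$, then a closest pair alone contributes $c_{\br(\sigma)}\ge\rho^{-0.009L}c_\ell\ge2nc_\ell$ to~\eqref{eq:forward}. So assume that $\br(\sigma)>0.99L$.

Let $\gamma=c_\ell-c_{\ell+1}$ and $w=\ell+c_\ell/\gamma$, so that $\ell+1\le w\le\ell+2n^{1/5}$. By convexity, $c_j\ge c_\ell-\gamma(j-\ell)=\gamma(w-j)$ for every $j$. Apply Bonferroni's inequality to the forward slides along pairs at distance less than $w$. By~\eqref{eq:forward}, Observation~\ref{obs:slide} and Lemma~\ref{lem:two slides},
$$
\df_k(\sigma)\;\ge\;\sum_{D(p,q)<w}c_{D(p,q)}-c_\ell\;\ge\;\gamma\sum_{D(p,q)<w}\big(w-D(p,q)\big)-c_\ell .
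$$
Now use Lemma~\ref{lem:area}, noting that $\gamma(w-L)=(1-\theta)c_\ell+\theta c_{\ell+1}$.
\end{proof}

\section{Constructions of nearly prolific permutations}\label{sec:upper}

To match Theorem~\ref{thm:lower}, we need a permutation with about $2n$ close pairs, at distances $\ell$ and $\ell+1$ in the right proportions, and with no other significant source of repetition. Like Miller's tilted checkerboards~\cite{Miller} and the permutations of~\cite{BHT}, ours comes from a lattice. The difference is that we tilt the lattice by an amount $t$ that tends to infinity. This costs little in density, and leaves each point with only four near neighbours.

Let $t$ be the largest power of $3$ not exceeding $n^{5/24}$. Put $\lambda=\ell$ if $2n\ge\ell^2+t^2$, and $\lambda=\ell-1$ otherwise. The second case occurs only if $\theta<n^{-1/12}$. Put $\theta'=L-\lambda$, so that $0\le\theta'\le1+O(t^2/\lambda)$.

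Choose integers $a$ and $b$, neither divisible by $3$, with $a+b+t=\lambda$ and $|a-b|\le3$. One of three consecutive values of $a$ will do. Let $\Lambda$ be the lattice generated by
$$
e_1=(a,\,b+t)\qquad\text{and}\qquad e_2=(a+t,\,-b),
$$
and write $X$ and $Y$ for the two coordinates on $\Lambda$. Its index in $\ZZ^2$ is
$$
M\;=\;ab+(a+t)(b+t)\;=\;\tfrac12\big(\lambda^2+t^2-(a-b)^2\big),
$$
so $M\le n$ and $n-M=\theta'\lambda+O(t^2)$. Since $\gcd(a,a+t)=\gcd(b,b+t)=1$, every row and every column of $\ZZ^2$ contains exactly one point of $\Lambda$ in each $M$ consecutive places.

\begin{defn}
List the points of $P=\Lambda\cap([M]\times[n])$ in order of $X$, breaking ties by $Y$. Their $Y$-coordinates form a permutation $\omega_n\in S_n$, whose points we identify with those of $P$. A point with $Y>M$ is called \emph{extra}.
\end{defn}

The value of a point $p$ is $Y(p)$. Every column $X\in[M]$ contains one point that is not extra. So the positions of $p$ and $q$ differ by at least $|X(p)-X(q)|$, and by more if an extra point lies in a column strictly between them. The distance $D$ always refers to positions and values in $\omega_n$.

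\begin{lem}\label{lem:energy}
Every nonzero vector of $\Lambda$ has $L_1$ norm at least $\lambda$, so $\br(\omega_n)\ge\lambda$. For each $e\in\{e_1,e_2\}$, the number of $m$-sets that slide from some point $p$ to $p+e$ is at most
$$
n\big((1-\theta')c_\lambda+\theta'c_{\lambda+1}\big)+O\big(n^{11/12}c_\lambda\big).
$$
\end{lem}

\begin{proof}
The vector $ie_1+je_2$ has $X+Y=i\lambda+j(t+a-b)$ and $X-Y=j\lambda-i(t-a+b)$. If $i\ne0$ and $ij\ge0$, then $|X+Y|\ge\lambda$. If $j\ne0$ and $ij\le0$, then $|X-Y|\ge\lambda$. This proves the first assertion. Since $e$ has norm $\lambda$, no point lies between $p$ and $p+e$ in both position and value. So the number of sets that slide from $p$ to $p+e$ is $c_{D(p,p+e)}\le c_\lambda$.

A nonzero vector $ie_1+je_2$ has $|X|\ge a$ if $ij\ge0$, and $|Y|\ge2b+t$ if $ij<0$. Hence the lowest
$$
E\;=\;\min(n-M,\,2b+t)\;=\;\theta'\lambda+O(t^2)
$$
extra points lie in columns at least $a$ apart. If $p$ is in one of the $a-1$ columns immediately to the left of such a point, and $p+e\in P$, then $D(p,p+e)\ge\lambda+1$. The number of points in these columns is at least $(E-1)(a-1)=\theta'n+O(t^2\sqrt n)$, and each of them contributes at most $c_{\lambda+1}$. As $t^2\sqrt n\le n^{11/12}$, the bound follows.
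\end{proof}

It remains to show that these slides account for almost all repetition. We do this by discarding a small family of $m$-sets and proving that there is no other repetition among the rest.

For $I,J\subseteq[n]$, let $\Delta(I,J)$ be the set of points of $\omega_n$ that have position in $I$ or value in $J$, but not both. Note that $\Delta(I,J)=\Delta([n]\setminus I,[n]\setminus J)$. From now on, $|\cdot|$ denotes cardinality.

\begin{lem}\label{lem:Delta}
If each of $I$ and $J$ is a union of at most three intervals, and $z=|I|+|J|\le3n/2$, then $|\Delta(I,J)|\ge\min(z,2\lambda)-64$.
\end{lem}

\begin{proof}
The $L_1$ balls of radius $\lambda/2$ about the points in $I\times J$ have disjoint interiors. They lie in a set of area at most $(|I|+3\lambda)(|J|+3\lambda)\le(z+6\lambda)^2/4$. So there are at most $(z/\lambda+6)^2/2$ such points, and
$$
|\Delta(I,J)|\;\ge\;z-(z/\lambda+6)^2.
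$$
The right side is at least $z-64$ for $z\le2\lambda$. It is concave in $z$, and equals $(3/8+o(1))n$ at $z=3n/2$.
\end{proof}

\begin{defn}
Let $\mu=m/n$. An $m$-set $S$ is \emph{regular} if it has the following three properties.
\begin{itemize}
\item[(R1)] For each $i$, the number of points of $S$ with position at most $i$ is within $\mu n^{3/4}\log n$ of $\mu i$, and so is the number with value at most $i$.
\item[(R2)] If each of $I$ and $J$ is a union of at most three intervals, and $\lambda+t/2\le|I|+|J|\le3n/2$, then $S$ meets $\Delta(I,J)$.
\item[(R3)] If $(\alpha,\beta)$ is $(a,b+t)$ or $(a+t,b)$, then $S$ does not miss both an interval of $\alpha$ positions and an interval of $\beta$ values, each separated from an end of $[n]$ by fewer than $t/2$ elements.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:irregular}
All but $O(n^{11/12}c_\lambda)$ of the $m$-sets are regular.
\end{lem}

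\begin{proof}
Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} says that the number of points of a random $m$-set in a fixed set deviates from its mean by $s$ or more with probability at most $2e^{-2s^2/m}$. So the proportion of $m$-sets failing (R1) is at most $4n\exp(-2\mu\sqrt n\log^2n)$. For $1\le j<\lambda$ we have
$$
\frac{c_{j+1}}{c_j}\;=\;1-\frac{m-1}{n-j}\;\ge\;n^{-2\mu},
$$
because this ratio is at least $1/n$, and is at least $1-3\mu/2$. Hence $\binom nm\le nc_1\le n^{1+2\mu\lambda}c_\lambda$. As $\mu\sqrt n\ge n^{3/10}$, at most $c_\lambda$ sets fail (R1).

In (R2), there are at most $(n+1)^{12}$ choices of $I$ and $J$. By Lemma~\ref{lem:Delta} and Observation~\ref{obs:c}, each excludes at most $n^{1/5}\rho^{t/2-63}c_\lambda$ sets. Since $5/24>1/5$, the factor $\rho^{t/2}$ decays faster than any power of $n$. So at most $c_\lambda$ sets fail (R2).

In (R3), there are $O(t^2)$ choices of the intervals. Since $\alpha+\beta=\lambda\le\br(\omega_n)$, at most one point has both its position and its value in them. So $S$ has to miss $\lambda-1$ given points, and $O(t^2n^{1/5}c_\lambda)$ sets fail (R3).
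\end{proof}

The following proposition is the heart of the upper bound. The displacement in its proof plays a role similar to that of the discrepancy in~\cite{BHT}.

\begin{prop}\label{prop:twins}
If $S$ and $S'$ are distinct regular $m$-sets forming the same pattern, then $S'$ is obtained from $S$ by one slide, from a point $p$ to $p\pm e_1$ or $p\pm e_2$.
\end{prop}

\begin{proof}
Let $\phi\colon S\to S'$ be the bijection that preserves the order of positions and the order of values. For $p\in S$, write its \emph{displacement} as
$$
\delta(p)\;=\;\phi(p)-p\;=\;A(p)\,\frac{e_1+e_2}2+B(p)\,\frac{e_1-e_2}2,
$$
where $A(p)$ and $B(p)$ are integers of the same parity. Thus
$$
X(\delta)=\big(a+\tfrac t2\big)A-\tfrac t2B,\qquad Y(\delta)=\tfrac t2A+\big(b+\tfrac t2\big)B .
$$
By (R1), the $j$th points of $S$ and $S'$, in either order, are each within $n^{3/4}\log n$ of $j/\mu$ in the corresponding coordinate. So $X(\delta)$ and $Y(\delta)$ are $O(n^{3/4}\log n)$, and $A$ and $B$ are $O(n^{1/4}\log n)$. Both $a+t/2$ and $b+t/2$ equal $\lambda/2+O(1)$, and $tn^{1/4}\log n=o(\lambda)$. Therefore, uniformly on~$S$,
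\begin{equation}\label{eq:AB}
X(\delta)=A\lambda/2+o(\lambda),\qquad Y(\delta)=B\lambda/2+o(\lambda).
\end{equation}

Read $X(\delta)$ and $A$ along $S$ in order of position, adding dummy terms with $\delta=0$ at $X=0$ and $X=M+1$. Read $Y(\delta)$ and $B$ in order of value, with dummy terms at $Y=0$ and $Y=n+1$. If $p'$ follows $p$ in the first order, then $X(\phi(p))\le X(\phi(p'))$, so $X(p')-X(p)\ge X(\delta(p))-X(\delta(p'))$. This gives the following rule, which also holds for $Y$ and values:
\begin{itemize}
\item[$(*)$] at a step where $X(\delta)$ falls by $g$, the set $S$ skips an interval of at least $g-1$ positions.
\end{itemize}

Suppose that the falls in $A$ and the falls in $B$ add up to $3$ or more. By~\eqref{eq:AB} and $(*)$, the set $S$ then misses at most three intervals, of positions or values, with total size at least $3\lambda/2-o(\lambda)$. After trimming these intervals, we contradict (R2). So the falls add up to at most $2$. Both sequences start and end at $0$, they are not both zero, and $A\equiv B\pmod 2$ at each point. Two cases remain.

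In the first case, one sequence is identically zero, and the other equals $2$ or $-2$ on a single run and $0$ elsewhere. The nonzero displacements then all equal one vector $e$, which is $\pm(2a+t,t)$ or $\pm(-t,2b+t)$. At some step $X(\delta)$ falls by $|X(e)|$, and at some step $Y(\delta)$ falls by $|Y(e)|$. By $(*)$, the set $S$ misses an interval of positions and an interval of values with total size at least $\lambda+t-5$. This again contradicts (R2).

In the second case, each sequence equals $1$ or $-1$ on a single run and $0$ elsewhere. By parity, the two runs consist of the same set $T\subseteq S$. Hence $\phi$ translates $T$ by one vector $e\in\{\pm e_1,\pm e_2\}$ and fixes the rest of $S$, and $T$ is consecutive within $S$ in both orders. If $|T|=1$, this is the required slide. Suppose, for a contradiction, that $|T|\ge2$.

Let $I$ and $J$ be the smallest intervals containing the positions and the values of $T$, and put $z=|I|+|J|$. Then $z\ge\br(\omega_n)\ge\lambda$. Form $I^+$ by extending $I$ by $\alpha=|X(e)|$ positions in the direction of $e$, and form $J^+$ by extending $J$ by $\beta=|Y(e)|$ values in the direction of $e$. The extreme points of $T$ move at least this far, and pass no fixed point. So $I^+,J^+\subseteq[n]$, and no point of $S\setminus T$ has position in $I^+$ or value in $J^+$. Consequently $S$ misses both $\Delta(I,J)$ and $\Delta(I^+,J^+)$.

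Since $|I^+|+|J^+|=z+\lambda\ge2\lambda$, property (R2) forces $z+\lambda>3n/2$. The complements of $I$ and $J$ therefore have total size $2n-z<3n/2$, and (R2), applied to them, forces $2n-z<\lambda+t/2$. So fewer than $t/2$ elements of $[n]$ lie outside $I^+$, and likewise for $J^+$. But $S$ misses the $\alpha$ positions in $I^+\setminus I$ and the $\beta$ values in $J^+\setminus J$, contrary to (R3).
\end{proof}

We can now put the two bounds together.

\begin{thm}\label{thm:mindef}
With the notation~\eqref{eq:notation}, and uniformly for $\ell-1\le k\le n-n^{4/5}$,
$$
\mindef(n,k)\;=\;2n\big((1-\theta)c_\ell+\theta c_{\ell+1}\big)+O\big(n^{11/12}c_{\ell-1}\big).
$$
If $\theta\ge n^{-1/12}$, the error is $O(n^{11/12}c_\ell)$. The same estimates hold for $\df_k(\omega_n)$, where $\omega_n$ does not depend on $k$.
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, take each pattern of size $m$ that has a regular occurrence in $\omega_n$, and select a regular occurrence with the largest sum of positions. By Proposition~\ref{prop:twins}, every other regular occurrence slides to the selected one, necessarily to the right, and hence along $e_1$ or $e_2$. The deficiency is at most the number of unselected $m$-sets. So Lemmas~\ref{lem:energy} and~\ref{lem:irregular} give
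$$
\df_k(\omega_n)\;\le\;2n\big((1-\theta')c_\lambda+\theta'c_{\lambda+1}\big)+O\big(n^{11/12}c_\lambda\big).
$$
If $\lambda=\ell$, then $\theta'=\theta$ and we are done. Otherwise $\lambda=\ell-1$, $\theta<n^{-1/12}$ and $\theta'=1+\theta$. In that case both this bound and the main term in the statement equal $2nc_\ell+O(n^{11/12}c_{\ell-1})$.
\end{proof}

Summing over the ranks gives the second term in Wilf's problem.

\begin{cor}\label{cor:wilf}
If $\ell$ and $\theta$ are the integer and fractional parts of $\sqrt{2n}$, then
$$
\pat(n)\;=\;2^n-\big(2-\theta+O(n^{-1/12})\big)\,n\,2^{n-\ell}.
$$
\end{cor}

\begin{proof}
Up to $O(1)$, the number of patterns in $\sigma$ is $2^n-\sum_k\df_k(\sigma)$. For $j\in\{\ell-1,\ell,\ell+1\}$, the sum of $c_j$ over all $k$ is $2^{n-j}$. Both $c_j$ and $\df_k(\sigma)$ are at most $\binom nk$, so the values of $k$ outside the range of Theorem~\ref{thm:mindef} contribute only $2^{o(n)}$ to any of these sums. Thus $\sum_k\df_k(\sigma)$ is at least
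$$
2n\big((1-\theta)2^{n-\ell}+\theta\,2^{n-\ell-1}\big)+O\big(n^{11/12}2^{n-\ell}\big)
$$
for every $\sigma$, and $\omega_n$ attains this estimate.
\end{proof}

So Miller's upper bound on $\pat(n)$ has the right order of magnitude. However, the ratio $(2^n-\pat(n))/(n2^{n-\sqrt{2n}})$ has no limit. It equals $(2-\theta)2^\theta+o(1)$, and oscillates between $2$ and $4/(e\ln2)\approx2.123$.

\section{Directions for further research}

Theorem~\ref{thm:mindef} says nothing about patterns of size less than $n^{4/5}$. Some restriction is needed, since $m!$ is less than $\binom nm$ when $m$ is a small multiple of $\sqrt n$, but we do not expect the exponent $4/5$ to be best possible.

\begin{question}
How slowly can $m$ grow with $n$ if some permutation of size $n$ is to contain $(1-o(1))\binom nm$ patterns of size $m$?
\end{question}

When $k=o(n)$ and $\sqrt{2n}$ is close to an integer, the error in Theorem~\ref{thm:mindef} may exceed the main term. The most natural such case lies just below the threshold of Theorem~\ref{thm:BHT}.

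\begin{question}
What is the exact value of $\mindef(n,k)$ for $n=\lceil k^2/2+2k\rceil$?
\end{question}

Finally, for fixed $k$ the proportion of $k$-prolific permutations in $S_n$ tends to $e^{-k^2-k}$, by a theorem of Blackburn, Homberger and Winkler~\cite{BHW}. Theorem~\ref{thm:classification} gives the count at the other extreme. Our proof of Lemma~\ref{lem:footprints} has no room to spare, so larger sizes will need a new argument.

\begin{question}
For fixed $j\ge1$, how does the number of $k$-prolific permutations of size $\lceil k^2/2+2k+1\rceil+j$ grow with $k$?
\end{question}

\end{document}
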